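\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defe}[theo]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\LL{\mathbb{L}}
\newcommand\MM{\mathbb{M}}
\newcommand\bA{\mathbb{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\E{\operatorname{E}}
\newcommand\prob{\operatorname{P}}
\newcommand\Lp[1]{\mathrm{L}^{#1}}
\newcommand\cadlag{c\`adl\`ag}

\title{Weak solutions of BSDEs with continuous generator:\\
an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bouchemella and Raynaud de Fitte:
the multidimensional backward stochastic differential equation (BSDE)
$$Y_t=\xi+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s-(L_T-L_t),$$
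with $L$ a martingale orthogonal to $W$, has a weak solution when $f$ is
continuous in $(x,y)$, affine in $z$, and bounded by $C(1+|z|)$.
We replace the equation by one conditional moment identity, which contains
neither $L$ nor a stochastic integral. The explicit Euler scheme satisfies
this identity up to a vanishing error, and Prohorov's theorem on a Polish
space provides an exact solution.
\end{abstract}

\section{Introduction}

\paragraph{Aim of the paper}
Let $W$ be a Brownian motion, $X$ a continuous process adapted to its
filtration, and $\xi$ a square integrable terminal value. Bouchemella and
Raynaud de Fitte \cite[Theorem 3.1]{BR} showed that the equation
\begin{equation}\label{eq:BSDE}
Y_t=\xi+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s-(L_T-L_t)
\end{equation}
can be solved on a larger probability space if $f$ is continuous in $(x,y)$,
affine in $z$, and bounded by $C(1+|z|)$. Our purpose is to prove this
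theorem, under the same hypotheses, with textbook tools only.

The idea is to avoid passing to the limit in \eqref{eq:BSDE} itself.
Set $\eta_t=\xi+\int_t^Tf(u,X_u,Y_u,Z_u)\,du$. It is enough to find $(Y,Z)$
such that the increments of the continuous, nonadapted process
$$R_t=\Bigl(W_t,\ \int_0^t(\eta_u-Y_u)\,du,\
\eta_0W_t^*-\int_0^tZ_u\,du\Bigr)$$
are centered given the past. Now $R$ depends on the paths of $Y$ and $Z$
only as elements of $\Lp2[0,T]$, where compactness can be read off the
Fourier coefficients. The stochastic integral, the martingale $L$ and the
\cadlag\ version of $Y$ are produced after the limit has been taken, by an
orthogonal projection.

\paragraph{Historical comments}
Strong solutions were obtained by Pardoux and Peng \cite{PP} for Lipschitz
generators, and by Lepeltier and San Mart\'{\i}n \cite{LS} for continuous
generators of linear growth in dimension one. Buckdahn, Engelbert and
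R\u{a}\c{s}canu \cite{BER} constructed weak solutions, in the Meyer--Zheng
topology, for bounded generators which do not depend on $z$. Ma, Zhang and
Zheng \cite{MZZ} treated forward-backward equations through a martingale
problem. They allow nonlinear dependence on $z$, but their general existence
theorem needs uniformly continuous coefficients and an equicontinuity
condition in $\Lp2$ on the approximations of $Z$.

The only earlier proof that we know of the present theorem is that of
\cite{BR}. It starts from equations with a time shift, and proves tightness
of the solutions and of their stochastic integrals in Jakubowski's
nonmetrizable topology S. The limit is taken with Young measures on Suslin
spaces, using extensions of the theorems of Koml\'os and Skorokhod. Separate
arguments then give the Brownian property of $W$, the martingale property of
the limit of the integrals, the orthogonality of $L$, and the removal of the
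shift in $Z$. Here none of these tools is needed, and there is a single
passage to the limit, for a continuous function on a metric space.

We keep two ideas from \cite{BR}: weak convergence of $Z$ in $\Lp2[0,T]$ is
enough for an affine generator, and the solution is carried by a product
extension of the original space. Our other ingredients also have precedents.
The orthogonal decomposition was used for BSDEs in general filtrations by
El Karoui and Huang \cite{EH}. The conditions on the last two components of
$R$ amount to the duality identity which defines the transposition solutions
of L\"u and Zhang \cite{LZ}, restricted to elementary test processes. Both
works deal with Lipschitz generators. The approximation is the Euler scheme
of \cite{BT,Zh} in the multi-step form of \cite{BD,GT}, and
Lemma~\ref{lem:energy} is the usual stability estimate for such schemes.
Obtaining tightness from fractional Sobolev regularity in time is familiar
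for stochastic PDEs \cite{FG}, and adding a coordinate which records the
size of a path is a device found in \cite{Ja}. Our contribution is to combine
these ideas into a short proof. No result of the papers just discussed is
used.

\paragraph{Organization of the paper}
Section~\ref{sect:setting} fixes the hypotheses and reduces \eqref{eq:BSDE}
to the moment identity. In Section~\ref{sect:construction} we define the
scheme (Subsection~\ref{sub:scheme}), bound it (Subsection~\ref{sub:bound}),
prove its tightness (Subsection~\ref{sub:compact}), and extract a limit
(Subsection~\ref{sub:limit}). The identity is checked for this limit in
Subsection~\ref{sub:proof}.

\section{General setting and weak solutions}\label{sect:setting}

\subsection{Generalities}

\paragraph{Notations and hypotheses}
Let $W$ be a standard Brownian motion in $\R^m$ on a complete probability
space $(\Omega,\cF,\prob)$. Its augmented natural filtration is
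$(\cF_t)_{0\le t\le T}$, and $\cF=\cF_T$. The process $X$ is continuous and
adapted, with values in a separable metric space $\MM$, and
$\xi\in\Lp2(\Omega;\R^d)$. We write $\LL$ for the space of $d\times m$
matrices, $v^*$ for the transpose of $v$, $|\cdot|$ for the Euclidean norm of
vectors and matrices, and $\|\cdot\|$ for the norm of $\Lp2[0,T]$.
The generator $f:[0,T]\times\MM\times\R^d\times\LL\to\R^d$ is measurable,
and we assume:
\begin{itemize}
\item[$(H_1)$] $|f(t,x,y,z)|\le C_f(1+|z|)$ for some constant $C_f$ and all
$(t,x,y,z)$;
\item[$(H_2)$] $f$ is continuous in $(x,y)$ and affine in $z$.
\end{itemize}
The letter $K$ stands for finite constants which depend only on $T$, $C_f$
and $\E|\xi|^2$.

\paragraph{Weak solutions}
The following notion is that of \cite[Definition 2.4]{BR}.

\begin{defe}
A \emph{weak solution} to \eqref{eq:BSDE} consists of a stochastic basis with
filtration $(\cG_t)$, adapted processes $Y,Z,L,W,X$, and a random variable
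$\xi$, such that:
\begin{itemize}
\item[(W1)] $W$ and $X$ are continuous, and $(W,X,\xi)$ has the same law as
the given triple;
\item[(W2)] $W$ is a $(\cG_t)$-Brownian motion;
\item[(W3)] $Y$ and $L$ are \cadlag\ and $\R^d$-valued, $Z$ is $\LL$-valued
with $\E\|Z\|^2<\infty$, and $L$ is a square integrable martingale, null at
$0$ and orthogonal to $W$ (that is, $LW^*$ is a martingale);
\item[(W4)] almost surely, $\int_0^T|f(s,X_s,Y_s,Z_s)|\,ds<\infty$ and
\eqref{eq:BSDE} holds for all $t$.
\end{itemize}
\end{defe}

\paragraph{Classical results}
Besides basic facts on convergence in law, conditional distributions and
martingales, we use three theorems, for which see \cite{Ka,Pr}.
\begin{itemize}
\item \emph{Prohorov.} A tight sequence of laws on a Polish space has a
weakly convergent subsequence.
\item \emph{L\'evy.} A continuous $(\cG_t)$-martingale $W$ with $W_0=0$ and
$[W^i,W^j]_t=\delta_{ij}t$ is a $(\cG_t)$-Brownian motion.
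\item \emph{Kunita--Watanabe.} Let $(\cG_t)$ satisfy the usual conditions,
and let $W$ be a $(\cG_t)$-Brownian motion. Every \cadlag\ square integrable
martingale $M$ can be written $M=M_0+\int_0^\cdot Z\,dW+L$, where $Z$ is
predictable and $Z,L$ are as in (W3).
\end{itemize}

\subsection{A criterion for weak solutions}

Given $(W,X,\xi)$ and processes $Y,Z$ with square integrable paths, define,
path by path,
\begin{equation}\label{eq:R}
\begin{aligned}
\eta_t&=\xi+\int_t^Tf(u,X_u,Y_u,Z_u)\,du,\\
R_t&=\Bigl(W_t,\ \int_0^t(\eta_u-Y_u)\,du,\
\eta_0W_t^*-\int_0^tZ_u\,du\Bigr).
\end{aligned}
\end{equation}
Both are continuous in $t$. By $(H_1)$, we have
$\sup_t|\eta_t|\le K(1+|\xi|+\|Z\|)$, hence
\begin{equation}\label{eq:Rbound}
\sup_t|R_t|\le K\bigl(1+\sup_t|W_t|\bigr)\bigl(1+|\xi|+\|Y\|+\|Z\|\bigr).
\end{equation}

\begin{lem}\label{lem:criterion}
On a stochastic basis whose filtration $(\cG_t)$ satisfies the usual
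conditions, let $(W,X,\xi)$ satisfy {\rm(W1)}, with $W,X$ adapted and $\xi$
measurable for $\cG_T$. Let $Y,Z$ be predictable, with
$\E(\|Y\|^2+\|Z\|^2)<\infty$, and assume that
\begin{equation}\label{eq:moment}
\E^{\cG_s}(R_t-R_s)=0\qquad(0\le s<t\le T).
\end{equation}
Then this basis carries a weak solution $(Y',Z',L,W,X,\xi)$ such that
$(Y',Z')=(Y,Z)$ for almost every $(t,\omega)$.
\end{lem}

\begin{proof}
By the first component of \eqref{eq:moment}, $W$ is a $(\cG_t)$-martingale.
Its quadratic variation is determined by its law, so L\'evy's theorem gives
(W2). Decompose the \cadlag\ square integrable martingale
$$M_t=\E^{\cG_t}(\eta_0)=M_0+\int_0^tZ'_u\,dW_u+L_t$$
by the Kunita--Watanabe theorem, and set
$$Y'_t=M_t-\int_0^tf(u,X_u,Y_u,Z_u)\,du=\E^{\cG_t}(\eta_t).$$
Then $(Y',Z',L)$ satisfies (W3). As $Y'_T=\xi$, we have
\begin{equation}\label{eq:frozen}
Y'_t=\xi+\int_t^Tf(u,X_u,Y_u,Z_u)\,du-\int_t^TZ'_u\,dW_u-(L_T-L_t).
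\end{equation}
Since $L$ is orthogonal to $W$,
$$\E^{\cG_s}\bigl(\eta_0(W_t-W_s)^*\bigr)
=\E^{\cG_s}\bigl(M_tW_t^*-M_sW_s^*\bigr)=\E^{\cG_s}\int_s^tZ'_u\,du.$$
Also $\E^{\cG_s}\int_s^t\eta_u\,du=\E^{\cG_s}\int_s^tY'_u\,du$. The last two
components of \eqref{eq:moment} therefore say that
$\int_0^\cdot(Y'_u-Y_u)\,du$ and $\int_0^\cdot(Z'_u-Z_u)\,du$ are
martingales. Being continuous and of finite variation, they vanish. Thus
$(Y',Z')=(Y,Z)$ almost everywhere, and (W4) follows from \eqref{eq:frozen}
and $(H_1)$.
\end{proof}

\section{Construction of a weak solution}\label{sect:construction}

\begin{theo}[Bouchemella and Raynaud de Fitte]\label{theo:main}
Under $(H_1)$ and $(H_2)$, there is a weak solution to \eqref{eq:BSDE}. It
can be defined on a product extension of $(\Omega,\cF,\prob)$, with the given
$W$, $X$ and $\xi$.
\end{theo}

We shall construct processes to which Lemma~\ref{lem:criterion} applies.
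Hypothesis $(H_2)$ enters only in Lemma~\ref{lem:continuity}.

\subsection{Construction of an approximating sequence}\label{sub:scheme}

Fix $n\ge1$. Put $N=2^n$, $h=T/N$, $t_k=kh$ and
$\Delta_k=W_{t_{k+1}}-W_{t_k}$, and write $\E_k$ for conditional expectation
given $\cF_{t_k}$. Starting from $\eta_T=\xi$, define, for $k=N-1,\dots,0$,
\begin{equation}\label{eq:scheme}
\begin{gathered}
y_k=\E_k(\eta_{t_{k+1}}),\qquad
z_k=\frac1h\,\E_k(\eta_{t_{k+1}}\Delta_k^*),\\
\eta_t=\eta_{t_{k+1}}+\int_t^{t_{k+1}}f(u,X_u,y_k,z_k)\,du
\qquad(t_k\le t<t_{k+1}).
\end{gathered}
\end{equation}
By $(H_1)$,
\begin{equation}\label{eq:step}
|\eta_t-\eta_{t_{k+1}}|\le b_k:=C_fh(1+|z_k|)\qquad(t_k\le t\le t_{k+1}).
\end{equation}
The Cauchy--Schwarz inequality gives
$|z_k|^2\le(m/h)\E_k|\eta_{t_{k+1}}|^2$, so all these variables are square
integrable, by backward induction.

Let $(Y^{(n)},Z^{(n)})$ be the adapted step process equal to $(y_k,z_k)$ on
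$[t_k,t_{k+1})$, and to $0$ at time $T$. For this pair, the process $\eta$ of
\eqref{eq:R} is the one defined in \eqref{eq:scheme}. We denote by $R^{(n)}$
the corresponding process $R$.

\begin{lem}\label{lem:consistency}
For any two grid points $s<t$,
$$\E\bigl|\E^{\cF_s}(R^{(n)}_t-R^{(n)}_s)\bigr|
\le C_f\,(h+\sqrt{mh})\,\E\int_0^T(1+|Z^{(n)}_u|)\,du.$$
\end{lem}

\begin{proof}
The variable $\eta_0-\eta_{t_k}$ is $\cF_{t_k}$-measurable and
$\E_k\Delta_k=0$. Hence, by the definition of $y_k$ and $z_k$,
$$\E_k\bigl(R^{(n)}_{t_{k+1}}-R^{(n)}_{t_k}\bigr)
=\E_k\Bigl(0,\ \int_{t_k}^{t_{k+1}}(\eta_u-\eta_{t_{k+1}})\,du,\
(\eta_{t_k}-\eta_{t_{k+1}})\Delta_k^*\Bigr).$$
By \eqref{eq:step}, the norm of this vector is at most $(h+\sqrt{mh})\,b_k$.
Condition on $\cF_s$ and sum over the steps between $s$ and $t$.
\end{proof}

\subsection{Boundedness results}\label{sub:bound}

Set $p_k=\E_k(\eta_{t_k})$ for $k\le N$, and $D_k=p_{k+1}-y_k$ for $k<N$.
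From \eqref{eq:scheme} and \eqref{eq:step},
\begin{equation}\label{eq:D}
\E_kD_k=0,\qquad \E_k(D_k\Delta_k^*)=hz_k,\qquad |p_k-y_k|\le b_k.
\end{equation}
In particular the $D_k$ are martingale differences, so they are orthogonal.

\begin{lem}\label{lem:energy}
We have $\E\|Y^{(n)}\|^2+\E\|Z^{(n)}\|^2+\sum_k\E|D_k|^2\le K$.
\end{lem}

\begin{proof}
By \eqref{eq:D}, $\E(D_k\cdot z_k\Delta_k)=h\E|z_k|^2=\E|z_k\Delta_k|^2$, and
$D_k$ is orthogonal to $y_k$. Therefore
\begin{equation}\label{eq:bessel}
h\E|z_k|^2\le\E|D_k|^2,\qquad \E|y_k|^2+\E|D_k|^2=\E|p_{k+1}|^2.
\end{equation}
Let $q=1+4C_f^2h$. By \eqref{eq:D} and the Cauchy--Schwarz inequality in
$\R^3$,
$$|p_k|^2\le\bigl(|y_k|+C_fh+C_fh|z_k|\bigr)^2
\le q\Bigl(|y_k|^2+\frac h2+\frac h2|z_k|^2\Bigr).$$
Taking expectations, and using \eqref{eq:bessel} and $q\ge1$, we get
$$\E|p_k|^2+\frac12\E|D_k|^2\le q\Bigl(\E|p_{k+1}|^2+\frac h2\Bigr).$$
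Thus $v_k=\E|p_k|^2+\frac12\sum_{i\ge k}\E|D_i|^2$ satisfies
$v_k\le q(v_{k+1}+h/2)$, with $v_N=\E|\xi|^2$. It follows that
$v_k\le e^{4C_f^2T}(\E|\xi|^2+T/2)$ for all $k$, and we conclude by
\eqref{eq:bessel}.
\end{proof}

\subsection{Compactness results}\label{sub:compact}

For $y\in\Lp2[0,T]$, let $c_j(y)=\int_0^Ty(t)e_j(t)\,dt$ be its coefficients
in the orthonormal basis $e_0=T^{-1/2}$,
$e_j(t)=(2/T)^{1/2}\cos(\pi jt/T)$, $j\ge1$. For
$y\in\Lp2([0,T];\R^d)$ and $z\in\Lp2([0,T];\LL)$, put
$$\rho(y,z)=\sum_{j\ge0}\bigl(\sqrt{1+j}\,|c_j(y)|^2+|c_j(z)|^2\bigr)
\ \ge\ \|y\|^2+\|z\|^2.$$
Our space of trajectories is
$$\Gamma=\{(y,z,r):\ \rho(y,z)\le r<\infty\},$$
with the topology of convergence of $r$ and of each coefficient $c_j(y)$,
$c_j(z)$.

\begin{lem}\label{lem:Gamma}
The space $\Gamma$ is Polish, and its subsets $\{r\le r_0\}$ are compact. If
$(y^i,z^i,r^i)\to(y,z,r)$ in $\Gamma$, then $y^i\to y$ strongly and
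$z^i\to z$ weakly in $\Lp2[0,T]$.
\end{lem}

\begin{proof}
By the Riesz--Fischer theorem and Fatou's lemma, the coordinates identify
$\Gamma$ with a closed subset of a countable product of Euclidean spaces. On
$\{r\le r_0\}$ each coordinate is bounded, whence compactness. Along a
convergent sequence, $r^i$ is bounded. Hence so is $\|z^i\|$, and
$\sum_{j\ge J}|c_j(y^i)|^2\le r^i/\sqrt{1+J}$ tends to $0$ as $J\to\infty$,
uniformly in $i$. With the convergence of the coefficients, this proves the
last assertion.
\end{proof}

Let $r^{(n)}=\rho(Y^{(n)},Z^{(n)})$ and
$\gamma^{(n)}=(Y^{(n)},Z^{(n)},r^{(n)})$.

\begin{lem}\label{lem:tight}
We have $\E r^{(n)}\le K$, and the sequence $(\gamma^{(n)})$ is tight in
$\Gamma$.
\end{lem}

\begin{proof}
For $j\ge1$, the primitive $g_j(t)=\int_0^te_j(u)\,du$ vanishes at $0$ and at
$T$, and $|g_j|\le\sqrt T/j$. Summation by parts yields
$$c_j(Y^{(n)})=\sum_{k=1}^{N-1}g_j(t_k)(y_{k-1}-y_k)
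=\sum_{k=1}^{N-1}g_j(t_k)\bigl((p_k-y_k)-D_{k-1}\bigr).$$
The $D_k$ are orthogonal, and
$\sum_k|p_k-y_k|\le C_f\int_0^T(1+|Z^{(n)}_u|)\,du$ by \eqref{eq:D}. So
Lemma~\ref{lem:energy} gives
$$\E|c_j(Y^{(n)})|^2\le\frac{2T}{j^2}
\Bigl(\E\Bigl(\sum_k|p_k-y_k|\Bigr)^2+\sum_k\E|D_k|^2\Bigr)
\le\frac K{j^2}.$$
Consequently
$$\E r^{(n)}\le\E\|Y^{(n)}\|^2+\E\|Z^{(n)}\|^2
+K\sum_{j\ge1}\frac{\sqrt{1+j}}{j^2},$$
which is bounded in $n$. Tightness follows from Markov's inequality and
Lemma~\ref{lem:Gamma}.
\end{proof}

\subsection{Construction of a weak limit process}\label{sub:limit}

The triple $A=(W,X,\xi)$ takes its values in the separable metric space
$$\bA=\mathrm C([0,T];\R^m)\times\mathrm C([0,T];\MM)\times\R^d.$$
Since $\MM$ need not be complete, we introduce the completion $\widehat\bA$
of $\bA$. The sequence $(A,\gamma^{(n)})$ is tight in the Polish space
$\widehat\bA\times\Gamma$. Along a subsequence, which we now fix, its laws
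converge to a law $\nu$, whose first marginal is the law of $A$. Let
$\nu_a(d\gamma)$ be a regular conditional distribution, under $\nu$, of the
second coordinate given the first. We endow $\Omega\times\Gamma$ with the
completion of the probability
$$\mu(d\omega,d\gamma)=\prob(d\omega)\,\nu_{A(\omega)}(d\gamma),$$
and regard $A$ and $\gamma=(y,z,r)$ as random variables on this extension.
Their joint law is $\nu$, so
\begin{equation}\label{eq:conv}
(A,\gamma^{(n)})\longrightarrow(A,\gamma)\quad
\text{in law in }\bA\times\Gamma.
\end{equation}
Indeed, this holds in $\widehat\bA\times\Gamma$, all the variables take their
values in $\bA\times\Gamma$, and the portmanteau criterion for open sets
passes to this subspace.

Define the continuous process
$$S_t=\Bigl(W_t,\ \int_0^ty(u)\,du,\ \int_0^tz(u)\,du\Bigr),$$
and let $(\cG_t)$ be the usual augmentation of
$\cG^0_t=\sigma(S_u,\,u\le t)$. Then $\cG_t$ contains $B\times\Gamma$ for
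every $B\in\cF_t$, so $W,X$ are adapted and $\xi$ is $\cG_T$-measurable. Set
$$(Y_t,Z_t)=\lim_{i\to\infty}i\int_{(t-1/i)^+}^t(y(u),z(u))\,du$$
where this limit exists, and $(Y_t,Z_t)=0$ elsewhere. The averages are
continuous and adapted, so $(Y,Z)$ is predictable. By Lebesgue's
differentiation theorem, its paths equal $(y,z)$ for almost every $t$.
Finally, \eqref{eq:conv} and Lemma~\ref{lem:tight} give
\begin{equation}\label{eq:L2}
\E(\|Y\|^2+\|Z\|^2)\le\E r\le\liminf_n\E r^{(n)}<\infty.
\end{equation}

\subsection{Proof of the main result}\label{sub:proof}

Formula \eqref{eq:R} defines $R_t$ as a deterministic function of
$(A,\gamma)$, and $R^{(n)}_t$ is the same function of $(A,\gamma^{(n)})$.
Likewise, we write $S^{(n)}_t$ for $S_t$ evaluated at $(A,\gamma^{(n)})$.

\begin{lem}\label{lem:continuity}
For each $t$, the functions $S_t$ and $R_t$ are continuous on
$\bA\times\Gamma$.
\end{lem}

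\begin{proof}
For $S_t$, this follows from Lemma~\ref{lem:Gamma}. For $R_t$, write
$f(u,x,y,z)=\alpha(u,x,y)z+\beta(u,x,y)$, with $\alpha(u,x,y)$ linear from
$\LL$ to $\R^d$. By $(H_1)$ and $(H_2)$, $\alpha$ and $\beta$ are measurable,
bounded, and continuous in $(x,y)$.

Let $(w^i,x^i,\zeta^i,y^i,z^i,r^i)\to(w,x,\zeta,y,z,r)$ in
$\bA\times\Gamma$. Arguing along subsequences, we may assume by
Lemma~\ref{lem:Gamma} that $y^i\to y$ almost everywhere. By dominated
convergence, $\alpha^i_u=\alpha(u,x^i_u,y^i_u)$ converges in $\Lp2[0,T]$ to
$\alpha_u=\alpha(u,x_u,y_u)$, and similarly $\beta^i\to\beta$. As $(z^i)$ is
bounded and converges weakly to $z$, each term of
$$\eta^i_s-\eta_s=(\zeta^i-\zeta)+\int_s^T(\beta^i_u-\beta_u)\,du
+\int_s^T(\alpha^i_u-\alpha_u)z^i_u\,du+\int_s^T\alpha_u(z^i_u-z_u)\,du$$
tends to $0$ for every $s$, and is bounded uniformly in $(i,s)$. Hence
$\eta^i_0\to\eta_0$ and $\int_0^t\eta^i_s\,ds\to\int_0^t\eta_s\,ds$. The
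other quantities which appear in $R_t$ are the components of $S_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Subsection~\ref{sub:limit}, the only hypothesis of
Lemma~\ref{lem:criterion} left to check is \eqref{eq:moment}.

Suppose first that $s<t$ are dyadic multiples of $T$, so that they are grid
points for all large $n$. Let $g$ be a bounded continuous real function, let
$u_1,\dots,u_l\le s$, and put
$$\varphi=g(S_{u_1},\dots,S_{u_l}),\qquad
\varphi^{(n)}=g(S^{(n)}_{u_1},\dots,S^{(n)}_{u_l}).$$
By \eqref{eq:conv} and Lemma~\ref{lem:continuity}, the sequence
$\varphi^{(n)}(R^{(n)}_t-R^{(n)}_s)$ converges in law to
$\varphi\,(R_t-R_s)$. In the bound \eqref{eq:Rbound} for $R^{(n)}$, the
factor $1+\sup_t|W_t|$ is in $\Lp6$, and the last factor is bounded in $\Lp2$
by Lemma~\ref{lem:energy}. The sequence is therefore bounded in $\Lp{3/2}$,
hence uniformly integrable. Since $\varphi^{(n)}$ is $\cF_s$-measurable,
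Lemmas~\ref{lem:consistency} and~\ref{lem:energy} give
$$\E\bigl(\varphi\,(R_t-R_s)\bigr)
=\lim_n\E\bigl(\varphi^{(n)}(R^{(n)}_t-R^{(n)}_s)\bigr)=0.$$
By the monotone class theorem, $\E^{\cG^0_s}(R_t-R_s)=0$.

Now let $s<t$ be arbitrary and $B\in\cG_s$. Choose dyadic multiples of $T$
with $s<s_i<t_i\le T$, $s_i\to s$ and $t_i\to t$. Up to a null set, $B$
belongs to $\cG^0_{s_i}$, so $\E(\mathbf 1_B(R_{t_i}-R_{s_i}))=0$. The
process $R$ is continuous, and $\sup_t|R_t|$ is integrable by
\eqref{eq:Rbound} and \eqref{eq:L2}. Letting $i\to\infty$, we obtain
\eqref{eq:moment}. Lemma~\ref{lem:criterion} now provides a weak solution on
$\Omega\times\Gamma$.
\end{proof}

\end{document}
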